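\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title{\bf A Donaldson--Uhlenbeck--Yau Theorem in the Fock Representation of
Noncommutative $\C^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the instanton equation $\sum_i[Z_i^\dagger,Z_i]=N\hbar$ of
noncommutative $\C^N$ for every $N\ge2$. Each polynomial ideal whose zero set
has codimension at least two carries a solution equivalent to the Fock norm, as
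proposed by Nekrasov. The solution is unique up to a constant, and no other
nonzero ideal carries one. Existence and uniqueness are proved in every rank.
We also show that the $U(1)$ instantons of charge $k$ with Hilbert--Schmidt
gauge potential are classified by the Hilbert scheme of $k$ points of $\C^N$.
Homogeneous ideals give solutions on the tower of fuzzy spaces $\C P^{N-1}$.
\end{abstract}

\section{Introduction}

A K\"ahler potential determines a star product with separation of variables
\cite{Kar}. Sako, Suzuki and Umetsu \cite{SSU} computed this product on
$\C P^N$ and $\C H^N$ and represented it on Fock spaces. One of their reasons
for doing so was that solitons and instantons are built from such
representations. The basic existence problem for instantons, however, arises
already for the flat potential $|z|^2$.

On noncommutative $\C^N$ the Hermitian Yang--Mills equations read
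\begin{equation}\label{hym}
 [Z_i,Z_j]=0,\qquad \sum_{i=1}^N[Z_i^\dagger,Z_i]=N\hbar .
\end{equation}
For $N=2$, Nekrasov and Schwarz \cite{NS} solved them by a deformed ADHM
construction, and the $U(1)$ solutions correspond to ideals of finite colength
\cite{Fur,Nek1}; see \cite{HN} for the inverse construction. Nekrasov
\cite{Nek1,Nek2} proposed a description that makes sense in every dimension.
One takes an ideal $I\subset\C[z_1,\dots,z_N]$, lets $Z_i$ be multiplication by
$z_i$, and looks for an inner product on $I$ for which (\ref{hym}) holds. The
gauge theoretic accounts of Donaldson--Thomas theory on $\C^3$ and $\C^4$ rest
on this correspondence \cite{INOV,CSS,Nek3}. It is an analogue of the theorems
of Donaldson, Uhlenbeck--Yau and King \cite{Don,UY,King}, and Bhattacharya and
Kontsevich \cite{BK} discuss it as an open problem. As far as we know, for
$N\ge3$ it has been verified only for special symmetric ideals, such as the
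powers of a maximal ideal \cite{KS,Nek2}.

Our purpose is to prove this correspondence. Let $I\subset\C[z]^r$ be any
submodule whose quotient is supported on a set $V$ of codimension $c\ge2$. We
allow $V$ to be singular and of positive dimension, and assume no symmetry. We
show that $I$ has exactly one normalized inner product which is equivalent to
the Fock inner product and solves (\ref{hym}). Its symbol approaches the vacuum
value at the rate $\mathrm{dist}(\cdot,V)^{2-2c}$ (Theorem \ref{main}).
Conversely, every $U(1)$ instanton with Hilbert--Schmidt gauge potential comes
from a unique ideal of finite colength (Theorem \ref{moduli}).

The proof uses two features of (\ref{hym}). The equation says that the inner
product is the geometric mean of two forms which depend monotonically on it.
Moreover, the Berezin symbols of its solutions have subharmonic logarithms. The
first fact produces approximate solutions, and the second bounds them.

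Section \ref{review} recalls the Fock representation and defines what we mean
by a solution. Section \ref{division} contains a division estimate. Uniqueness
is proved in Section \ref{symbols} and existence in Section \ref{existence}.
Section \ref{hilb} determines the $U(1)$ moduli space, and Section \ref{cpn}
treats $\C P^{N-1}$. Section \ref{summary} collects the results and states
their limits.

\section{Review of the Fock representation and the instanton equation}
\label{review}

For the potential $|z|^2$, the star product with separation of variables is
$f*g=\sum_\alpha\frac{\hbar^{|\alpha|}}{\alpha!}\,
\bar\partial^\alpha f\,\partial^\alpha g$. Derivatives are commutators, since
$\hbar\,\partial_{\bar i}f=f*z_i-z_i*f$. A connection is therefore described by
the covariant coordinates $Z_i=z_i-\hbar A_{\bar i}$. Its curvature has the
components $[Z_i,Z_j]$ and $[Z_j^\dagger,Z_i]-\hbar\delta_{ij}$, up to constant
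factors, and this gives (\ref{hym}). We rescale so that $\hbar=1$, and we
assume $N\ge2$.

Let $dw$ be Lebesgue measure divided by $\pi^N$, and let
$\Delta=\sum_i\partial_i\partial_{\bar i}$. The Fock space $\F$ consists of the
entire functions with $\|f\|^2=\int|f(w)|^2e^{-|w|^2}dw<\infty$. Inner products
are linear in the first variable. The adjoint of $z_i$ is $\partial_i$. We put
\[
 \Num=\sum_iz_i\partial_i,\qquad e_w(z)=e^{\la z,w\ra-|w|^2/2},\qquad
 (W_wf)(z)=f(z-w)e_w(z).
\]
The operators $W_w$ are unitary and $\la f,e_w\ra=f(w)e^{-|w|^2/2}$. Let $\F_1$
be the space with the norm $\|f\|_1^2=\sum_i\|z_if\|^2$, and let $\F_{-1}$ be
its dual. The inclusion $\F_1\subset\F$ is compact. Let $\Sc$ be the Fr\'echet
space of entire $f$ for which $fe^{-|z|^2/2}$ decreases rapidly. Polynomials
are dense in $\Sc$, and so is the span of the $e_w$.

Let $I\subset\C[z]^r$ be a nonzero submodule and $V$ the support of
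$\C[z]^r/I$. We write $H$ for the closure of $I$ in $\F^r$, $P$ for the
orthogonal projection onto $H$, and $\D$ for the closure of $I$ in $\F_1^r$.
Let $\D'$ be the set of $\varphi\in H$ for which there are
$z_i^*\varphi\in H$ with
\[
 \la z_ig,\varphi\ra=\la g,z_i^*\varphi\ra\qquad(g\in\D,\ 1\le i\le N).
\]
If $\varphi\in\F_1^r$, then $P\varphi\in\D'$ and
$z_i^*P\varphi=P\partial_i\varphi$. In particular $\D\subset\D'$.

A \emph{metric} is a bounded positive invertible operator $h$ on $H$. For any
Hermitian operator we write $h(f,g)=\la hf,g\ra$ and $h(f)=h(f,f)$. With respect
to a metric $h$, the adjoint of $z_i$ is $h^{-1}z_i^*h$. For $f\in\D$ and
$g\in\D^N$ we set
\begin{align}
 Q_h(f;g)&=\sum_i\big[h(z_if)-2\re h(f,z_ig_i)+h(g_i)\big]-Nh(f),\label{Q}\\
 F_h(f)&=\inf_gQ_h(f;g)
 =\sum_i\big[h(z_if)-h^{-1}(z_i^*hf)\big]-Nh(f).\label{F}
\end{align}
The infimum is $-\infty$ when $hf\notin\D'$. Note that $Q_h$ is linear in $h$.

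\begin{defn}
A metric $h$ is a \emph{solution} if $h\D=\D'$ and $F_h=0$ on $\D$. It is a
\emph{subsolution} if $F_h\ge0$ on $\D$. It is a \emph{supersolution} if
$h\D=\D'$ and $F_h\le0$ on $\D$.
\end{defn}

Thus a solution satisfies $\sum Z_i^\dagger Z_i=\sum Z_iZ_i^\dagger+N$ as an
equality of closed quadratic forms, domains included.

\begin{defn}
Put $K=h^{-1}P$, an operator on $\F^r$. The \emph{symbol} of $h$ is the matrix
function $v$ given by $\la v(w)\xi,\xi\ra=K(e_w\xi)$ for $\xi\in\C^r$. We call
$h$ \emph{normalized} if the mean of $v$ over the ball $B(0,t)$ tends to $1$ as
$t\to\infty$.
\end{defn}

Constants $C$ may depend on $I$ and may change from line to line.

\section{Division in the Fock space}\label{division}

In this section we write each $f\in I$ in terms of generators, with no loss in
the norm. Local decompositions of this kind were proposed by Y.~Wang
\cite{Wang} as a route to the Arveson--Douglas conjecture, which has now been
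proved by Bruce and Dor-On \cite{BD} and by Ding, Fang and Tang
\cite{DFT1,DFT2}. Presentations that are stable under rescaled limits are used
in \cite{DFT1}, where the bound (\ref{F1}) below is obtained for homogeneous
$I$. We need a version in $\F$ for inhomogeneous modules, so we give a proof.

Let $a:X\to Y$ and $b:Y\to Y'$ be bounded maps of Banach spaces with $ba=0$.
Call the pair \emph{$C$-exact} if for every $y$ there is an $x$ with
$\|x\|\le C\|y\|$ and $\|y-ax\|\le C\|by\|$.

\begin{lem}\label{perturb}
If $(a,b)$ is $C$-exact, $b'a'=0$, and $\|a-a'\|,\|b-b'\|\le1/(8C)$, then
$(a',b')$ is $4C$-exact.
\end{lem}

\begin{proof}
Put $y_0=y$ and $y_{s+1}=y_s-a'x_s$, where $x_s$ is chosen for $y_s$ by
$C$-exactness. Then $b'y_s=b'y$ and $\|y_{s+1}\|\le C\|b'y\|+\|y_s\|/4$. The
norm is halved at each step as long as $\|y_s\|>4C\|b'y\|$. Let $x$ be the sum
of the $x_s$ over these steps.
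\end{proof}

Homogenizing $I$ gives a subsheaf $\mathcal I\subset\mathcal O^r$ on $\C P^N$.
The subsheaves $\mathcal I'$ with the same Hilbert polynomial form a projective
Quot scheme. There is an $m$ such that all of them are $m$-regular, and
$H^0(\mathcal I'(m))$ depends continuously on $\mathcal I'$ \cite{Nit}. The
module $\bigoplus_{L\ge m}H^0(\mathcal I'(L))$ then has a linear free
resolution \cite{EG}, whose ranks are determined by the Hilbert polynomial.

In affine coordinates this resolution has the following form. Let
$\mathcal P$ be the space of polynomials of degree at most one, and put
\begin{gather*}
 E_0=H^0(\mathcal I'(m)),\qquad E_1=\ker(\mathcal P\otimes E_0\to\C[z]^r),\\
 E_{j+1}=\ker(\mathcal P\otimes E_j\to\C[z]\otimes E_{j-1}),
\end{gather*}
where the maps multiply the first two factors. Let $d(z):E_{j+1}\to E_j$
evaluate the first factor at $z$, and let $\mu(z):E_0\to\C^r$ be evaluation at
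$z$. The complex
\begin{equation}\label{res}
 \cdots\to\mathcal O\otimes E_1\xrightarrow{d}\mathcal O\otimes E_0
 \xrightarrow{\mu}\mathcal O^r
\end{equation}
is exact on $\C^N$. The $E_j$ have constant dimension, so they vary
continuously with $\mathcal I'$. We give them the tensor product of the Fock
norms.

\begin{lem}\label{local}
For each $t>0$ there are $t'\in(0,t)$ and $C$, independent of $\mathcal I'$,
with the following property. For every bounded holomorphic $y:B(0,t)\to E_j$
there is a holomorphic $x:B(0,t')\to E_{j+1}$ with
\[
 \sup|x|\le C\sup|y|,\qquad \sup|y-dx|\le C\sup|dy| .
\]
For $j=0$, $dy$ means $\mu y$.
\end{lem}

\begin{proof}
We use Douady's theorem on privileged neighbourhoods \cite[\S7]{Dou}. For a
fixed finite free resolution, the origin has arbitrarily small compact
neighbourhoods on which the sections that are continuous, and holomorphic
inside, form an exact complex of Banach spaces with closed last image. Such a
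complex is $C$-exact at each place by the open mapping theorem. By Lemma
\ref{perturb}, the same neighbourhood serves for all nearby $\mathcal I'$.
Compactness of the Quot scheme finishes the proof.
\end{proof}

In particular, Lemma \ref{local} holds uniformly for all modules obtained from
$I$ by invertible affine substitutions. From now on the $E_j$ are those of $I$.
Then $E:=E_0$ consists of the elements of $I$ of degree at most $m$. Let
$|\cdot|_w$ be the norm on $E_j$ obtained after translating all factors by $w$.
For a polynomial $p$ of degree at most $m$,
\begin{equation}\label{temp}
 |p|_w=\|pe_w\|,\qquad |p(w)|,\,|\partial_ip(w)|\le|p|_w,\qquad
 |p|_y\le C(1+|y-w|)^m|p|_w .
\end{equation}
For $g\in\Sc\otimes E$ we put $\|g\|_E^2=\int|g(w)|_w^2e^{-|w|^2}dw$. Note that
$\mu g\in\D$.

\medskip\noindent\emph{A smooth division.}
Fix $f\in I$ and an $E$-valued polynomial $g_0$ with $\mu g_0=f$. Put
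$t_0=1/2$ and $t_{j+1}=t_j'/2$. Take a periodic partition of unity $\chi_a$,
indexed by a lattice, with $\chi_a$ supported in $B(a,t_{N+1}/4)$. A
$j$-cochain assigns a holomorphic function on a ball about $a_0$ to each tuple
$(a_0,\dots,a_j)$ whose supports meet. Let $\check\delta$ be the \v Cech
differential. We measure a cochain by the supremum of
$|\cdot|_ze^{-|z|^2/2}$. Lemma \ref{local} applies to this size after
translation by $a_0$ and division by the zero-free function $e_{a_0}$.

Start with $y^0_a=g_0$. Given $y^j$ on balls of radius $t_j$, Lemma \ref{local}
provides $x^j$ on balls of radius $t_j'$ such that $x^j$ is bounded by $y^j$,
and
\[
 u^j=y^j-(-1)^jdx^j
\]
is bounded by $dy^j$. Put $y^{j+1}=-\check\delta x^j$. Since
$\check\delta y^j=0$, we have $dy^{j+1}=(-1)^j\check\delta u^j$. By induction,
all $u^j$ are bounded by the local size of $f$, and all $x^j$ by that of $g_0$.

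Let $d$ anticommute with one-forms, and let it now act as zero on $E_0$. The
map
$\Gamma(x)=\sum\chi_{a_0}\bar\partial\chi_{a_1}\wedge\dots\wedge
\bar\partial\chi_{a_j}\,x_{a_0\dots a_j}$ satisfies
$\bar\partial\Gamma=\Gamma\check\delta$. Hence $X=\sum_{j\le N}\Gamma(x^j)$ and
$U=\sum_{j\le N}\Gamma(u^j)$ satisfy
\begin{equation}\label{U}
 U=g_0-(\bar\partial+d)X,\qquad |U(w)|_we^{-|w|^2/2}\le Cf^\sharp(w),
\end{equation}
where $f^\sharp(w)=\sup_{|y-w|\le C}|f(y)|e^{-|y|^2/2}$. Also
$X=O(e^{C|w|})$.

\medskip\noindent\emph{A holomorphic division.}
We now use a weighted formula of the type introduced by Berndtsson and
Andersson \cite{Ber,And}. Fix $z$ and write $d(w)=d(0)+\sum w_id_i$. All these
coefficients anticommute, because $d(w)^2=0$. Let $\iota$ be contraction with
$\sum(w_i-z_i)\partial/\partial w_i$, and put
\[
 \Theta=\sum_idw_i\,d_i,\qquad
 \gamma=\exp\Big(-(\bar\partial+\iota)\sum_i\bar w_idw_i\Big)
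 =e^{\la z,w\ra-|w|^2}\exp\Big(\sum_idw_i\wedge d\bar w_i\Big).
\]
We have $(\bar\partial+\iota)\gamma=0$ and $[\iota,\Theta]=d(w)-d(z)$, so
\[
 (\bar\partial+\iota+d(z))(\gamma e^\Theta X)
 =\gamma e^\Theta(\bar\partial+d(w))X .
\]
Let $(\mathcal AU)(z)$ be the integral of the top degree part of
$\gamma e^\Theta U$, normalized so that $\mathcal Ag_0=g_0$; this is the
reproducing formula of $\F$. Stokes' theorem gives
$\mathcal A(\bar\partial+d)X=d(z)\mathcal AX$. Therefore $g=\mathcal AU$ is an
entire $E$-valued function with $\mu g=f$. The $d_i$ have norm at most one for
every $|\cdot|_w$, so (\ref{temp}) and (\ref{U}) give
\[
 |g(z)|_ze^{-|z|^2/2}\le C\int(1+|z-w|)^me^{-|z-w|^2/2}f^\sharp(w)\,dw .
\]
The function $f^\sharp$ decreases rapidly, and its $L^2$ norm is at most
$C\|f\|$ by the mean value inequality. We have proved the following.

\begin{prop}\label{div}
Every $f\in I$ equals $\mu g$ for some $g\in\Sc\otimes E$ with
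$\|g\|_E\le C\|f\|$.
\end{prop}

Since $\partial_i(\mu g)=\mu\partial_ig+(\partial_i\mu)g$ and
$\|(\partial_i\mu)g\|\le\|g\|_E$, the Fock metric $h=1$ satisfies
\begin{equation}\label{F1}
 0\le F_1(f)=\sum_i\|(1-P)\partial_if\|^2\le C\|f\|^2\qquad(f\in\D).
\end{equation}
In particular, $\|f\|_1^2$ is equivalent to $\|z^*f\|^2+\|f\|^2$ on $\D$, where
$\|z^*f\|^2=\sum_i\|z_i^*f\|^2$.

\begin{prop}\label{domain}
$\D'=\D=H\cap\F_1^r$.
\end{prop}

\begin{proof}
It suffices to show $\D'\subset\D$. We have $(e^{-t\Num}g)(w)=g(e^{-t}w)$. A
change of variables, (\ref{temp}) and $(e^t-1)^2\le e^{2t}-1$ give
$\|e^{-t\Num}g\|_E\le Ce^{Nt}\|g\|_E$. So $(\Num+\lambda)^{-1}$ has norm at
most $C/\lambda$ for $\|\cdot\|_E$ when $\lambda\ge2N$.

Let $\varphi\in\D'$. Write $\varphi=\varphi_\lambda+\psi$, where
$\varphi_\lambda\in\D$ and $\psi$ is orthogonal to $\D$ for the form
$\|z^*\cdot\|^2+\lambda\|\cdot\|^2$. Given $f=\mu g$ as in Proposition
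\ref{div}, test this orthogonality on $\mu g'$ with
$g'=(\Num+\lambda)^{-1}g$. The result is
$\la f,\psi\ra=-\sum_i\la(\partial_i\mu)g',z_i^*\psi\ra$. Hence
$\lambda\|\psi\|\le C\|z^*\psi\|$, and
\[
 \|z^*\psi\|^2+\lambda\|\psi\|^2
 =\la z^*\psi,z^*\varphi\ra+\lambda\la\psi,\varphi\ra
 \le\|z^*\psi\|\,(\|z^*\varphi\|+C\|\varphi\|).
\]
As $\lambda\to\infty$, the vectors $\varphi_\lambda$ therefore stay bounded in
$\D$ and tend to $\varphi$ in $H$.
\end{proof}

Finally we construct elements of $I$ that are almost constant far from $V$.
Suppose $V\ne\emptyset$, put $\rho(w)=\mathrm{dist}(w,V)$, and let
$\rho(w)\ge1$. After the substitution $z=w+\rho(w)\zeta$, the map $\mu$ is
surjective on the unit ball. By Cartan's Theorem B, each unit vector $\xi$
equals $\mu y$ there. Apply Lemma \ref{local} and evaluate $y-dx$ at $\zeta=0$.
This gives $p_\xi\in E$ with $p_\xi(w)=\xi$ whose coefficients in $\zeta$ are
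bounded by $C$. We take the $p_\xi$ of least norm in $\zeta$, which is
continuous in $w$.

Let $\delta_w$ be the determinant of the $p_\xi$, with $\xi$ running over the
standard basis. Then $\delta_w\C[z]^r\subset I$ and $\delta_w(w)=1$. The
coefficients of $1-\delta_w$ in powers of $z-w$ are $O(1/\rho(w))$. For a
positive integer $M$, put $q_w=1-(1-\delta_w)^M$. Then $q_w\C[z]^r\subset I$,
$q_w(w)=1$, and
\begin{equation}\label{q}
 \|(1-q_w)pe_y\|\le C_M\,\rho(w)^{-M}(1+|y-w|)^{C_M}|p|_y\qquad(\deg p\le m).
\end{equation}

\section{Berezin symbols and uniqueness}\label{symbols}

Let $E'$ be a finite dimensional space, and let $b\ge0$ be a continuous
Hermitian form on $\Sc\otimes E'$. Define $Q_b$ by (\ref{Q}). Differentiating
$W_w$ at $w=0$ and using the group law, we find
\begin{equation}\label{lap}
 \Delta_w\,b(W_wg)=Q_b(W_wg;\partial W_wg).
\end{equation}
We also have
\[
 \int b(W_wg)e^{-|w|^2}dw=\int b(e_w\otimes g(w))e^{-|w|^2}dw .
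\]
Indeed, it suffices to polarize and take $g=e^{\la z,a\ra}$,
$g'=e^{\la z,a'\ra}$. Both sides are then $b$ applied to the kernel
$2^{-N}\exp\big(\frac12\la z+a',z'+a\ra\big)$. A subharmonic function is
bounded at the origin by its Gaussian mean, and so we obtain the next lemma.

\begin{lem}\label{toep}
If $Q_b(g;\partial g)\ge0$ for all $g$, then
$b(g)\le\int b(e_w\otimes g(w))e^{-|w|^2}dw$.
\end{lem}

\noindent\emph{Subsolutions.}
If $h$ is a subsolution, Lemma \ref{toep} applies to $b(g)=h(\mu g)$ and to
$b(g)=h(q_wg)$. With Proposition \ref{div}, the first choice gives
\begin{equation}\label{atoms}
 \|h\|\le C\sup\big\{h(pe_w):\ w\in\C^N,\ p\in E,\ |p|_w=1\big\}.
\end{equation}
Next let $p\in I$, $f=pe_w$ and $u(w)=h(f)$. Then
$\partial_{\bar i}u=h((z_i-w_i)f,f)$ and $\Delta u=\sum_ih((z_i-w_i)f)-Nu$. For
every $t\in\C^N$ it follows that
\begin{equation}\label{logsub}
 \Delta u+2\re\sum_i\bar t_i\partial_{\bar i}u+|t|^2u
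 =Q_h\big(f;(\bar w-\bar t)f\big)\ge F_h(f)\ge0 .
\end{equation}
Hence $\Delta u\ge0$ and $u\Delta u\ge|\bar\partial u|^2$. Therefore
$\log(u+\tau)$ is subharmonic for every $\tau\ge0$.

\medskip\noindent\emph{Supersolutions.}
Let $h$ be a supersolution and $K=h^{-1}P$. For $\varphi,\psi_i\in\Sc^r$ we
have $K\varphi\in\D$, and expanding the square gives
\begin{multline}\label{dual}
 \sum_i\big[K(\partial_i\varphi)-2\re K(\varphi,\partial_i\psi_i)+K(\psi_i)\big]
 +NK(\varphi)\\
 =\sum_ih(z_iK\varphi-K\psi_i)-F_h(K\varphi)\ge0 .
\end{multline}
For $\psi_i=z_i\varphi$ the left side is $Q_K(\varphi;\partial\varphi)$. By
(\ref{lap}), each function $\la v\xi,\xi\ra$ is subharmonic. It is also
bounded, so its means over growing balls increase to a limit which does not
depend on the centre. These limits define a matrix $v_\infty$ with
$v\le v_\infty$. Lemma \ref{toep} now gives
\begin{equation}\label{lower}
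 K\le v_\infty\quad\text{on }\F^r .
\end{equation}

\medskip\noindent\emph{Comparison of two solutions.}
Let $h$ and $h'$ be normalized solutions. For bounded families of vectors,
write $a_w\approx b_w$ if the mean of $\|a_w-b_w\|^2$ over $B(0,t)$ tends to
zero. By (\ref{lower}) we have $0\le K\le P$. The normalization then gives
$Ke_w\xi\approx e_w\xi\approx Pe_w\xi$. Applying $h$, we get
$hPe_w\xi\approx Pe_w\xi$. The same holds for $h'$.

Let $\lambda_0$ be the least number with $h'\le\lambda_0h$, and suppose that
$\lambda_0>1$. For $\lambda>\lambda_0$, the operator $h_\lambda=\lambda h-h'$
is a metric. Since $Q_{h_\lambda}=\lambda Q_h-Q_{h'}\le\lambda Q_h$, we have
$F_{h_\lambda}\le0$. The operators $h$ and $h'$ are bounded on $\D$ by the
closed graph theorem. The inequality $F_{h_\lambda}\le0$ shows that
$h-h'/\lambda$ is bounded below on $\D$, locally uniformly for
$1/\lambda\in[0,1/\lambda_0)$. At $1/\lambda=0$ it is onto. By the method of
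continuity $h_\lambda\D=\D$, so $h_\lambda$ is a supersolution.

Since $h_\lambda Pe_w\xi\approx(\lambda-1)Pe_w\xi$, the matrix $v_\infty$ of
$h_\lambda$ is $(\lambda-1)^{-1}$. By (\ref{lower}), $h_\lambda\ge\lambda-1$.
Letting $\lambda\to\lambda_0$ gives
$\lambda_0h-h'\ge(\lambda_0-1)h/\|h\|$, which contradicts the choice of
$\lambda_0$. Thus $h'\le h$, and $h=h'$ by symmetry.

\medskip\noindent\emph{Hypersurfaces.}
Let $r=1$, and suppose that a nonconstant polynomial $p$ divides every element
of $I$. Suppose that $h$ is a solution. With $\varphi=e_w$ and
$\psi_i=(z_i+t_i)e_w$, the left side of (\ref{dual}) is
$\Delta v+2\re\sum\bar t_i\partial_{\bar i}v+|t|^2v$. So $\log v$ is
subharmonic. We have $v(w)e^{|w|^2}=\sup_{h(f)=1}|f(w)|^2$, and division by $p$
is continuous for locally uniform convergence. Hence $v/|p|^2$ is locally
bounded, and $\log(v/|p|^2)$ extends to a subharmonic function on $\C^N$. Its
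means over large spheres are bounded below, while those of $\log|p|$ tend to
infinity. This is impossible, because $v$ is bounded.

These arguments establish the following theorem.

\begin{thm}\label{unique}
A submodule $I\subset\C[z]^r$ has at most one normalized solution. If $r=1$,
any two solutions are proportional, and there is no solution when $V$ contains
a hypersurface.
\end{thm}

\section{Construction of the solution}\label{existence}

In this section $V$ has codimension $c\ge2$. We assume $V\neq\emptyset$, since
otherwise $I=\C[z]^r$ and $h=1$ is a solution. As in \cite{UY}, we solve a
perturbed equation first and then bound its solutions.

\medskip\noindent\emph{The perturbed equation.}
Two bounded nonnegative forms $\mathfrak a,\mathfrak b$ on a Hilbert space have
a geometric mean $\mathfrak a\#\mathfrak b$ \cite{PW,KA}. It is monotone in
both arguments and continuous along decreasing sequences. If $\mathfrak a$ is
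an equivalent inner product and $\mathfrak b=\mathfrak a(B\cdot,\cdot)$, then
$\mathfrak a\#\mathfrak b=\mathfrak a(B^{1/2}\cdot,\cdot)$.

Fix $\eps\in(0,1]$. For a metric $h$ we define
\begin{gather*}
 \mathfrak a_h(f)=\sum_ih(z_if)+\eps\|f\|^2,\qquad
 \mathfrak c_h(\varphi)=\sum_ih^{-1}(z_i^*\varphi)+Nh^{-1}(\varphi)
 +\eps\|\varphi\|^2,\\
 \mathfrak b_h(f)=\sup_{\varphi\in\D}
 \big[2\re\la f,\varphi\ra-\mathfrak c_h(\varphi)\big],\qquad
 T(h)=\mathfrak a_h\#\mathfrak b_h .
\end{gather*}
The mean is taken on $\D$. The forms $\mathfrak a_h$ and $\mathfrak c_h$ are
equivalent inner products on $\D$, hence closed forms on $H$. The form
$\mathfrak b_h$ belongs to the inverse of the operator of $\mathfrak c_h$, so
$\mathfrak c_h\#\mathfrak b_h=\|\cdot\|^2$. The map $T$ is monotone. For a
scalar $t>0$,
\[
 \mathfrak a_t-t^2\mathfrak c_t=tF_1+\eps(1-t^2)\|\cdot\|^2 .
\]
By (\ref{F1}), $T(1)\ge1$, and $T(t)\le t$ for large $t$. The iterates $T^j(t)$
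are therefore metrics which decrease to a metric $h\ge1$. The corresponding
forms $\mathfrak a$ and $\mathfrak b$ decrease to $\mathfrak a_h$ and
$\mathfrak b_h$. Hence $T(h)=h$.

Let $G$ be the self-adjoint operator of $\mathfrak a_h$ in the Hilbert space
$(H,h)$. Then $h=\mathfrak a_h(G^{-1}\cdot,\cdot)$ on $\D$. So $T(h)=h$ means
that $\mathfrak b_h=\mathfrak a_h(G^{-2}\cdot,\cdot)=h(G^{-1}\cdot,\cdot)$.
Taking Legendre transforms in $(H,h)$ gives
$\mathfrak c_h(hf)=\mathfrak a_h(f)$, with equality of domains. We have found a
subsolution $h=h_\eps\ge1$ with
\begin{equation}\label{epseq}
 h\D=\D,\qquad F_h(f)=\eps\big(\|hf\|^2-\|f\|^2\big).
\end{equation}

\medskip\noindent\emph{A barrier.}
For $R\ge2$, let $S_R$ be a maximal $R$-separated subset of $V$. An irreducible
algebraic set of dimension $s$ has volume at most $Ct^{2s}$ in any ball of
radius $t$, and at least $t^{2s}/C$ if it contains the centre \cite{Chi}. Hence
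a ball of radius $t\ge R$ contains at most $C(t/R)^{2N-2c}$ points of $S_R$.
Put
\[
 \Psi_R(w)=\sum_{x\in S_R}\big(1+|w-x|^2/R^2\big)^{1-N}.
\]
The term of $x$ has Laplacian $-N(N-1)R^{2N}(R^2+|w-x|^2)^{-N-1}$. Let
$\mathsf m$ denote the operator of averaging over unit balls. Summing over
dyadic shells, and using $c\ge2$, we obtain
\begin{equation}\label{barrier}
\begin{gathered}
 \Psi_R\le C(1+\rho/R)^{2-2c},\qquad
 \Psi_R\ge5^{1-N}\quad\text{if }\rho\le R,\\
 \Psi_R-\mathsf m\Psi_R\ge C^{-1}R^{2N}\rho^{-2N-2}\quad\text{if }\rho\ge R .
\end{gathered}
\end{equation}
Here $C$ does not depend on $R$.

\medskip\noindent\emph{A bound independent of $\eps$.}
Put $\Lambda=\|h_\eps\|$ and $M=8m+4N+4$. We show that $\Lambda\le R^M$ for a
large $R$ which does not depend on $\eps$. Suppose instead that
$\tau:=\Lambda R^{-M}\ge1$. For a unit vector $\xi$ put
\[
 u_w(y)=h(q_we_y\xi),\qquad u(w)=u_w(w).
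\]
By (\ref{q}), for $|y-w|\le1$ and $\rho(w)\ge2$,
\begin{equation}\label{close}
 \big|u_w(y)^{1/2}-u(y)^{1/2}\big|\le C\Lambda^{1/2}\rho(w)^{-M}.
\end{equation}

\emph{Step 1.} Let $s=\limsup_{\rho(w)\to\infty}u(w)$. We claim that $s\le1$.
Take a sequence of points $w$ realizing $s$. On $B(w,1)$ the function $u_w$ is
subharmonic and at most $s+o(1)$. By (\ref{logsub}), (\ref{epseq}) and
$h^2\ge h$, it satisfies $\Delta u_w\ge\eps(u_w-1-o(1))$. Its mean over each
smaller concentric ball is at least $s-o(1)$. If $s>1$, Green's formula shows
that its mean over the unit sphere is at least $s+\eps(s-1)/C-o(1)$. This is a
contradiction.

\emph{Step 2.} The function $\log(u_w+\tau)$ is subharmonic, and
$x\mapsto\log(x^2+\tau)$ has Lipschitz constant $\tau^{-1/2}$. By
(\ref{close}), the function $\ell=\log\frac{u+\tau}{2\tau}$ satisfies
\[
 \ell\le\mathsf m\ell+CR^{M/2}\rho^{-M}\le\mathsf m\ell+C\rho^{-2N-2}
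 \qquad(\rho\ge R).
\]
For large $R$ we also have $\ell\le2M\log R$ where $\rho\ge R-1$. Consider
\[
 \ell'=\ell-2\cdot5^{N-1}M(\log R)\Psi_R .
\]
This function is nonpositive where $R-1\le\rho\le R$. Its upper limit as
$\rho\to\infty$ is nonpositive by Step 1. For large $R$, (\ref{barrier}) gives
$\ell'\le\mathsf m\ell'-\rho^{-2N-2}$ where $\rho\ge R$. If $\sup\ell'$ were
positive, $\rho$ would be bounded along a maximizing sequence, and the last
inequality would fail. So $\ell'\le0$. By (\ref{barrier}) there is a
$\kappa\ge1$, independent of $R$, such that $\ell\le\frac M2\log R$ where
$\rho\ge\kappa R$. Thus
\begin{equation}\label{far}
 u(w)\le2\Lambda R^{-M/2}\qquad(\rho(w)\ge\kappa R).
\end{equation}

\emph{Step 3.} Let $\rho(w)\ge2\kappa R$. Then
$u_w(y)\le C\Lambda R^{-M/2}(1+|y-w|)^C$ for all $y$. For $|y-w|\le R$ this
follows from (\ref{far}) and (\ref{q}), and for $|y-w|>R$ from (\ref{q}) alone.
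Let $p\in E$. Apply Lemma \ref{toep} to $b(g)=h(q_wg)$ and $g=pe_w$, and
estimate $(1-q_w)pe_w$ by (\ref{q}). We get
\[
 h(pe_w)\le C\Lambda R^{-M/2}|p|_w^2\qquad(\rho(w)\ge2\kappa R).
\]

\emph{Step 4.} Now let $w$ be arbitrary. By the count of $S_R$, there is a
$\kappa'$, independent of $w$ and $R$, such that $\rho\ge2\kappa R$ on at least
half of $B(w,\kappa'R)$. On that part we use Step 3, and on the rest we use
$h(pe_y)\le\Lambda|p|_y^2$. Since $\log h(pe_y)$ is subharmonic in $y$, the
mean value inequality and (\ref{temp}) give
\[
 h(pe_w)\le C\Lambda R^{2m-M/4}|p|_w^2\le C\Lambda R^{-1}|p|_w^2 .
\]
By (\ref{atoms}), $\Lambda\le C\Lambda/R$. The constant depends on neither
$\eps$ nor $R$, so this is false for large $R$. Hence $1\le h_\eps\le C$.

With $\Lambda$ bounded, (\ref{close}) gives $u\le\mathsf mu+C\rho^{-M}$ for
$\rho\ge2$. The maximum principle of Step 2, applied to $u-1-C\Psi_2$, then
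gives
\begin{equation}\label{decay}
 h_\eps(q_we_w\xi)\le1+C\rho(w)^{2-2c}\qquad(\rho(w)\ge2),
\end{equation}
uniformly in $\eps$.

\medskip\noindent\emph{The limit $\eps\to0$.}
By (\ref{epseq}), the operators $h_\eps$ and $h_\eps^{-1}$ are uniformly
bounded on $\D$. The inclusion $\D\subset H$ is compact. So along a sequence
they converge strongly on $H$ to a metric $h$ and its inverse, and $h\D=\D$.
The inequality $Q_{h_\eps}\ge0$ passes to the limit, so $F_h\ge0$.

For the opposite inequality, let $\varphi\in\D$. The vectors
$f_\eps=h_\eps^{-1}\varphi$ converge weakly in $\D$ to $f=h^{-1}\varphi$, and
\[
 \sum_i\|h_\eps^{1/2}z_if_\eps\|^2
 =\sum_ih_\eps^{-1}(z_i^*\varphi)+Nh_\eps^{-1}(\varphi)+O(\eps).
\]
Weak lower semicontinuity of the norm gives $F_h(f)\le0$. So $h$ is a solution.

Finally, $\la q_we_w\xi,e_w\xi\ra=1$. The Cauchy--Schwarz inequality gives
$\la v(w)\xi,\xi\ra\ge1/h(q_we_w\xi)$, and (\ref{decay}) applies to $h$.
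Together with Theorem \ref{unique}, this proves our main result.

\begin{thm}\label{main}
Let $I\subset\C[z_1,\dots,z_N]^r$ be a submodule whose quotient is supported on
a set $V$ of codimension $c\ge2$. Then $I$ has a unique normalized solution
$h_I$ of the instanton equation. It satisfies
\[
 1\le h_I\le C,\qquad
 0\le1-v(w)\le C\big(1+\mathrm{dist}(w,V)\big)^{2-2c}.
\]
A nonzero ideal has a solution if and only if its zero set has codimension at
least two, and the solutions are then the positive multiples of $h_I$.
\end{thm}

\section{The moduli space of $U(1)$ instantons}\label{hilb}

We now start from a gauge field, with no ideal given.

\begin{defn}\label{inst}
A \emph{$U(1)$ instanton of charge $k$} consists of an orthogonal projection
$P$ on $\F$ whose kernel has dimension $k$ and lies in $\Sc$, together with
Hilbert--Schmidt operators $A_i$ on $P\F$. The operators $Z_i=Pz_i+A_i$ and
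$Z_i^\dagger=P\partial_i+A_i^*$, with domain $P\F_1$, are required to satisfy
\[
 \la Z_if,Z_j^\dagger g\ra=\la Z_jf,Z_i^\dagger g\ra,\qquad
 \sum_i\big(\|Z_if\|^2-\|Z_i^\dagger f\|^2\big)=N\|f\|^2 .
\]
Two instantons are \emph{gauge equivalent} if their tuples $Z$ are unitarily
equivalent.
\end{defn}

\noindent\emph{From an ideal to an instanton.}
Let $I$ be an ideal of colength $k$, and let $h=h_I$. The functionals on
$\C[z]/I$ are combinations of derivatives at points. So $H^\perp$ has dimension
$k$ and lies in $\Sc$. Put $Y_i=[z_i,K]$. By (\ref{lap}) and (\ref{dual}),
$\Delta v(w)=\sum_ih(Y_ie_w)$. Since $1-v=O(|w|^{2-2N})$, integration against
dilates of a cutoff function shows that $\int\Delta v<\infty$. Hence the $Y_i$
are Hilbert--Schmidt.

By Duhamel's formula, $e^{itK}$ preserves $\F_1$ and $[z_i,e^{itK}]$ has
Hilbert--Schmidt norm $O(|t|)$. So every smooth function of $K$ preserves
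$\F_1$ and has Hilbert--Schmidt commutators with the $z_i$. This applies to
$h^{\pm1/2}P$, because the spectrum of $K$ lies in $\{0\}\cup[1/C,1]$.
Therefore
\begin{equation}\label{ZI}
 Z_i^I=h^{1/2}z_ih^{-1/2}=z_i+h^{1/2}[z_i,h^{-1/2}]
\end{equation}
is an instanton of charge $k$.

Its Yang--Mills action is finite. On vectors $K\varphi$, with the inner product
$h$, the form of $[Z_j^\dagger,Z_i]-\delta_{ij}$ is that of the operator
$[\partial_j,Y_i]+Y_j^*hY_i$ on $\varphi$. By (\ref{dual}),
$\sum_i[\partial_i,Y_i]=-\sum_iY_i^*hY_i$. Thus the Weyl symbol of $K$ has its
gradient and its Laplacian in $L^2$. By Plancherel's theorem all its second
derivatives are in $L^2$. So every $[\partial_j,Y_i]$ is Hilbert--Schmidt, and
so is the curvature.

Suppose that $Z^I$ and $Z^{I'}$ are gauge equivalent. Then there is an
isomorphism $H\to H'$ intertwining the $z_i$. For $w$ outside a finite set,
evaluation at $w$ is, up to a scalar, the only functional on $H$ which
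annihilates all $(z_i-w_i)I$, and likewise for $H'$. The isomorphism is
therefore multiplication by a function that is holomorphic and zero-free
outside a finite set. By Hartogs' theorem it is entire and zero-free. So $I$
and $I'$ generate the same ideal of germs at every point, and $I=I'$.

\medskip\noindent\emph{From an instanton to an ideal.}
Let $Z$ be an instanton of charge $k$. Extend $Z_i$ by zero on $\ker P$. Then
$Z_i=z_i+B_i$ on $\F_1$ with $B_i$ Hilbert--Schmidt, and the $Z_i$ still
commute in the weak sense. We construct an operator $S$ with $SZ_i=z_iS$.

The holomorphic de Rham complex
$\F_1\to\F\otimes\Lambda^1\to\F_{-1}\otimes\Lambda^2$ is $C$-exact, by Cartan's
homotopy formula for the Euler vector field. The operators
\[
 W_w^*(Z_i-w_i)^\dagger W_w=\partial_i+W_w^*B_i^*W_w
\]
also define a complex on these spaces. As $w\to\infty$, the operator
$W_w^*B_i^*W_w$ and its adjoint tend to zero strongly. So it tends to zero in
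norm as a map $\F_1\to\F$ and as a map $\F\to\F_{-1}$. For large $|w|$, the
first map of the perturbed complex is thus injective on the functions vanishing
at $0$. We apply Lemma \ref{perturb} to the image of the constant $1$. It shows
that the joint kernel of the $(Z_i-w_i)^\dagger$ is a line, spanned by a vector
\begin{equation}\label{xw}
 e_w+x_w,\qquad x_w\perp e_w,\qquad\|x_w\|\le C\sum_i\|B_i^*e_w\| .
\end{equation}

For every $w$, the map $\F_1^N\to\F$, $g\mapsto\sum(Z_i-w_i)g_i$, has closed
range of finite codimension, since it is a compact perturbation of the map with
$B=0$. Consider the sheaf of holomorphic families of functionals $\phi_w$ which
annihilate this range. Locally we can eliminate an invertible block of the map.
The sheaf then becomes the subsheaf of some $\mathcal O^s$ cut out by
holomorphic linear equations, and a maximal set of equations independent over
the meromorphic functions suffices. So it is the kernel of a map between free
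sheaves of finite rank, and it is reflexive. By (\ref{xw}) it has rank one.
Hence it is a line bundle on $\C^N$, and it is trivial. Let $\phi_w$ be a
generator. It is nonzero for large $|w|$, where the equations have constant
rank.

For large $|w|$ we may thus write
$e^{-|w|^2/2}\phi_w=a(w)\la\cdot,e_w+x_w\ra$, where
$a(w)=e^{-|w|^2/2}\phi_w(e_w)\ne0$. Since $\phi_w$ is holomorphic,
\[
 \partial_{\bar i}a=e^{-|w|^2/2}\phi_w\big((z_i-w_i)e_w\big)
 =-a\,\la B_ie_w,e_w+x_w\ra .
\]
The exterior of a ball is simply connected. Choose a smooth $\beta$ on $\C^N$
with $e^\beta=a$ for large $|w|$. Then $\bar\partial\beta$ is in $L^2$ and
tends to zero at infinity. The Bochner--Martinelli kernel has size
$|w|^{1-2N}$, so it is integrable near $0$ and square integrable near infinity.
Convolution with it gives a function $\beta_0$ which tends to zero at infinity
and satisfies $\bar\partial\beta_0=\bar\partial\beta$. After multiplying
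$\phi_w$ by the entire function $e^{\beta_0-\beta}$, we have $a\to1$.

Define $(Sf)(w)=\phi_w(f)$. For large $|w|$,
\[
 (Sf-f)(w)e^{-|w|^2/2}=(a(w)-1)\la f,e_w\ra+a(w)\la f,x_w\ra .
\]
The first term defines a compact operator $\F\to L^2$. The second defines a
Hilbert--Schmidt operator, because $\|x_w\|$ is square integrable. Bounded sets
of $w$ also contribute a Hilbert--Schmidt operator. So $S-1$ is compact on
$\F$. By construction $SZ_i=z_iS$ on $\F_1$. Hence
$z_i(S-1)=(S-1)z_i+SB_i$, and $S-1$ is compact on $\F_1$ as well.

It follows that $S:P\F\to\F$ and $S:P\F_1\to\F_1$ both have index $-k$. Passing
from the first map to the second can only shrink the kernel and enlarge the
cokernel. So the kernels agree, and $SP\F_1=SP\F\cap\F_1$. The common kernel is
finite dimensional and invariant under the $Z_i$. Let $\Pi$ be the projection
onto it. In Hilbert--Schmidt norms,
\[
 N\,\mathrm{tr}\,\Pi
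 =\sum_i\big(\|\Pi Z_i\Pi\|_2^2-\|Z_i^\dagger\Pi\|_2^2\big)\le0 .
\]
So $S$ maps $P\F$ isomorphically onto a closed subspace $H$ of codimension $k$,
and $z_i(H\cap\F_1)\subset H$. Then $I=H\cap\C[z]$ is an ideal of colength $k$
which is dense in $H$.

Transport the inner product of $P\F$ to $H$. The common domain of the adjoints
of the $Z_i$ is $P\F_1$, so by Proposition \ref{domain} the resulting metric is
a solution. By Theorem \ref{main} it is a multiple of $h_I$. Thus $Z$ is gauge
equivalent to $Z^I$, and we arrive at the classification.

\begin{thm}\label{moduli}
For all $N\ge2$ and $k\ge0$, the map $I\mapsto Z^I$ is a bijection from the
Hilbert scheme of $k$ points of $\C^N$ onto the set of gauge equivalence
classes of $U(1)$ instantons of charge $k$. All these instantons have finite
action.
\end{thm}

\section{The case of $\C P^{N-1}$}\label{cpn}

The degree $L$ part of $\F$ is the Fock space of $\C P^{N-1}$ at the value
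$1/L$ of its deformation parameter. The functions in the space $\mathcal M_L$
of \cite{SSU} act on it as the full matrix algebra.

Let $I=\bigoplus_LI_L$ be homogeneous. The rotations $z\mapsto e^{i\theta}z$
carry normalized solutions to normalized solutions. By uniqueness they commute
with $h_I$. Hence $h_I=\bigoplus_Lh_L$, where $h_L$ is a positive matrix on
$I_L$. Conversely, every graded metric preserves $\D$. Theorem \ref{main}
therefore takes the following form.

\begin{thm}
Let $I$ be a homogeneous ideal whose zero set in $\C^N$ has codimension at
least two. There are positive matrices $h_L$ on $I_L$, with $h_L^{\pm1}$
bounded uniformly in $L$, such that the maps
$Z_i^{(L)}=h_{L+1}^{1/2}z_ih_L^{-1/2}:I_L\to I_{L+1}$ satisfy
\[
 \sum_i\Big(Z_i^{(L)\dagger}Z_i^{(L)}-Z_i^{(L-1)}Z_i^{(L-1)\dagger}\Big)=N
 \qquad\text{for every }L.
\]
The sequence $(h_L)$ is unique up to a common positive factor.
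\end{thm}

This applies to every subscheme of $\C P^{N-1}$ of codimension at least two. If
$I$ is a monomial ideal, the same argument with the full torus shows that $h_I$
is diagonal. For $N=3$ we obtain an instanton for every plane partition,
including those with three infinite legs which occur in \cite{INOV}.

\section{Summary and discussion}\label{summary}

We have shown that every submodule of $\C[z]^r$ with quotient supported in
codimension at least two carries exactly one normalized instanton metric. For
$U(1)$ gauge fields with Hilbert--Schmidt potential we have also shown that
there are no further instantons. We close with three remarks on the scope of
these results.

First, every nonzero ideal is isomorphic, as a module, to the ideal obtained by
dividing out its greatest common divisor. So Theorem \ref{main} gives a
solution of (\ref{hym}) on every finitely generated torsion-free module of rank
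one.

Second, for $N\ge3$ the torsion-free sheaves on $\C P^N$ framed along a
hyperplane are exactly the subsheaves of $\mathcal O^r$ whose quotient has
finite length and is supported off that hyperplane \cite{CR}. Theorem
\ref{main} thus covers all of them. For $N=2$ there are further framed sheaves,
which are the subject of \cite{NS}. We have not treated sheaves that approach a
nontrivial stable bundle at infinity, nor the corresponding problem on
$\C H^N$.

Third, Definition \ref{inst} imposes decay on the gauge potential. We have not
proved that finiteness of the action alone allows such a gauge. That would be
an analogue of Uhlenbeck's theorem on removable singularities.

\section*{Appendix}

We compare Theorem \ref{main} with the known rotationally symmetric solutions
\cite{KS,Nek2}. Let $I$ be the $s$-th power of the maximal ideal at the origin.
Its colength is $k=\binom{s-1+N}{N}$. By $U(N)$ invariance each $h_L$ is a
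number, and the ratios $t_L=h_{L+1}/h_L$ satisfy
\[
 (s+N)t_s=N,\qquad (L+N)t_L-Lt_{L-1}=N\quad(L>s).
\]
Hence $t_L=1-k/\binom{L+N}{N}$, and
\[
 h_L=\prod_{j\ge L}\bigg(1-\frac{k}{\binom{j+N}{N}}\bigg)^{-1}
 =1+\frac{k\,N!}{N-1}\,L^{1-N}+o(L^{1-N}).
\]
Since $L$ corresponds to $|w|^2$, the decay rate in Theorem \ref{main} is
attained. For $N=1$ the product diverges, in agreement with the exclusion of
hypersurfaces.

\begin{thebibliography}{99}
\bibitem{Kar} A.~V.~Karabegov, Deformation quantizations with separation of
variables on a K\"ahler manifold, Commun. Math. Phys. 180 (1996) 745.
\bibitem{SSU} A.~Sako, T.~Suzuki and H.~Umetsu, Explicit formulae for
noncommutative deformations of $\C P^N$ and $\C H^N$, J. Math. Phys. 53 (2012)
073502.
\bibitem{NS} N.~Nekrasov and A.~Schwarz, Instantons on noncommutative
$\mathbb R^4$, and $(2,0)$ superconformal six dimensional theory, Commun. Math.
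Phys. 198 (1998) 689.
\bibitem{Fur} K.~Furuuchi, Instantons on noncommutative $\mathbb R^4$ and
projection operators, Prog. Theor. Phys. 103 (2000) 1043.
\bibitem{Nek1} N.~Nekrasov, Noncommutative instantons revisited, Commun. Math.
Phys. 241 (2003) 143.
\bibitem{HN} M.~Hamanaka and T.~Nakatsu, ADHM construction of noncommutative
instantons, arXiv:1311.5227.
\bibitem{Nek2} N.~Nekrasov, Lectures on open strings, and noncommutative gauge
fields, arXiv:hep-th/0203109.
\bibitem{INOV} A.~Iqbal, N.~Nekrasov, A.~Okounkov and C.~Vafa, Quantum foam and
topological strings, JHEP 04 (2008) 011.
\bibitem{CSS} M.~Cirafici, A.~Sinkovics and R.~J.~Szabo, Cohomological gauge
theory, quiver matrix models and Donaldson--Thomas theory, Nucl. Phys. B 809
(2009) 452.
\bibitem{Nek3} N.~Nekrasov, Magnificent four, arXiv:1712.08128.
\bibitem{Don} S.~K.~Donaldson, Anti self-dual Yang--Mills connections over
complex algebraic surfaces and stable vector bundles, Proc. London Math. Soc.
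50 (1985) 1.
\bibitem{UY} K.~Uhlenbeck and S.-T.~Yau, On the existence of
Hermitian--Yang--Mills connections in stable vector bundles, Comm. Pure Appl.
Math. 39 (1986) S257.
\bibitem{King} A.~D.~King, Moduli of representations of finite dimensional
algebras, Quart. J. Math. 45 (1994) 515.
\bibitem{BK} G.~Bhattacharya and M.~Kontsevich, A generalization of King's
equation via noncommutative geometry, arXiv:2003.03171.
\bibitem{KS} P.~Kraus and M.~Shigemori, Non-commutative instantons and the
Seiberg--Witten map, JHEP 06 (2002) 034.
\bibitem{Wang} Y.~Wang, Essential normality: a unified approach in terms of
local decompositions, arXiv:1812.03211.
\bibitem{BD} C.~Bruce and A.~Dor-On, A proof of the Arveson--Douglas
conjecture, arXiv:2611.37464.
\bibitem{DFT1} L.~Ding, X.~Fang and X.~Tang, The homogeneous Arveson--Douglas
theorem, arXiv:2611.41335.
\bibitem{DFT2} L.~Ding, X.~Fang and X.~Tang, Essential normality and Schatten
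estimates for polynomial submodules of the Drury--Arveson shift,
arXiv:2612.05981.
\bibitem{Nit} N.~Nitsure, Construction of Hilbert and Quot schemes, in
Fundamental Algebraic Geometry, Amer. Math. Soc., 2005.
\bibitem{EG} D.~Eisenbud and S.~Goto, Linear free resolutions and minimal
multiplicity, J. Algebra 88 (1984) 89.
\bibitem{Dou} A.~Douady, Le probl\`eme des modules pour les sous-espaces
analytiques compacts d'un espace analytique donn\'e, Ann. Inst. Fourier 16
(1966) 1.
\bibitem{Ber} B.~Berndtsson, A formula for interpolation and division in
$\C^n$, Math. Ann. 263 (1983) 399.
\bibitem{And} M.~Andersson, Integral representation with weights II, division
and interpolation, Math. Z. 254 (2006) 315.
\bibitem{PW} W.~Pusz and S.~L.~Woronowicz, Functional calculus for sesquilinear
forms and the purification map, Rep. Math. Phys. 8 (1975) 159.
\bibitem{KA} F.~Kubo and T.~Ando, Means of positive linear operators, Math.
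Ann. 246 (1980) 205.
\bibitem{Chi} E.~M.~Chirka, Complex Analytic Sets, Kluwer, 1989.
\bibitem{CR} A.~Cazzaniga and A.~T.~Ricolfi, Framed sheaves on projective space
and Quot schemes, Math. Z. 300 (2022) 745.
\end{thebibliography}

\end{document}
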